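\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\trace}{\operatorname{trace}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Branches and the Conley index]{Branches and the Conley index of arbitrary isolated invariant sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites described the cohomology of the unstable manifold of an isolated invariant set $X$, and through it the first Conley index, when $X$ has finitely many components and finite dimensional cohomology. We treat arbitrary $X$. In every degree, the cohomology missed by the essential quasicomponents of the unstable manifold is a free module over the ring of Laurent polynomials, and it can be nonzero even for a planar continuum.

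We then attach branches to the periodic components of $X$. If an iterate preserves only finitely many components, the trace of its first Conley index is, up to explicit terms, the number of fixed branches minus the number of fixed components. This yields sharp bounds for the trace. It also shows that an eigenvalue which is not a root of unity and does not come from $\check H^1(X)$ forces exponential growth of the number of periodic components.
\end{abstract}

\maketitle

\section{Introduction}

A compact invariant set $X$ of a continuous map $f$ is \emph{isolated} if it is the largest invariant subset of one of its neighbourhoods. The cohomological Conley index assigns to it, in each degree $q$, an endomorphism $h^q(f,X)$ of a finite dimensional vector space, well defined up to its nilpotent part. The index can often be computed when $X$ cannot, so one would like to know what its traces and eigenvalues say about $X$.

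For acyclic continua of homeomorphisms of $\mathbb R^d$, Hern\'andez-Corbato, Le Calvez and Ruiz del Portal \cite{HCR} showed that the traces of the first index have the form $\#\Fix(\varphi^n)-1$, where $\varphi$ is a map of a finite set. Hern\'andez-Corbato, Ruiz del Portal and S\'anchez-Gabites \cite{HRS} explained and extended this using the compactified unstable manifold $W=W^u_\infty$ of Robbin and Salamon \cite{RS}. This compact space carries a homeomorphism $\tilde f$ with an attracting fixed point $\infty$, whose dual repeller $\tilde X$ is the space of backward orbits in $X$. The action of $\tilde f^*$ on $\check H^q(W,\infty)$ represents $h^q(f,X)$.

Put $\Omega=W\setminus(\tilde X\cup\infty)$. A quasicomponent of $\Omega$ is \emph{essential} if its closure meets both $\tilde X$ and $\infty$. Let $\mathcal E$ be the set of essential quasicomponents and $E$ their union. With coefficients in a field $\mathbb K$, the main results of \cite{HRS} are the following.

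\begin{oldtheorem}\label{A}
If $X$ has finitely many components, then $\mathcal E$ is finite and $\check H^1(W,\tilde X\cup\infty)\cong\mathbb K^{\mathcal E}$, with $\tilde f^*$ acting as the permutation of $\mathcal E$.
\end{oldtheorem}

\begin{oldtheorem}\label{B}
If in addition $q\ge2$ and $\check H^{q-1}(X)$ is finite dimensional, then $\check H^q(W,\tilde X)\cong\bigoplus_{F\in\mathcal E}\check H^q(\overline F)$ equivariantly, the closures being taken in $W/\tilde X$.
\end{oldtheorem}

These hypotheses exclude horseshoes and many Julia sets. For sets with infinitely many components, \cite{HRS} describes the eigenvectors on $\check H^1(W,\tilde X\cup\infty)$ and leaves the general picture open. Two questions remain:
\begin{itemize}
\item[(i)] How much cohomology do the essential quasicomponents carry when $X$ is arbitrary?
\item[(ii)] What does the first Conley index count when $X$ has infinitely many components?
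\end{itemize}

\subsection*{Main results}
We regard cohomology groups as modules over $\Lambda=\mathbb K[t,t^{-1}]$, with $t=\tilde f^*$. We write $H_c^*$ for \v Cech cohomology with compact supports, so that $\check H^q(W,\tilde X\cup\infty)=H^q_c(\Omega)$. Our first theorem answers (i).

\begin{theorem}\label{T1}
Let $X$ be any isolated invariant set and $q\ge1$. Then $E$ is closed in $\Omega$, and restriction gives an exact sequence
\[
0\longrightarrow\mathcal F^q\longrightarrow\check H^q(W,\tilde X\cup\infty)\longrightarrow H^q_c(E)\longrightarrow0
\]
in which $\mathcal F^q$ is a free $\Lambda$--module. Moreover:
\begin{itemize}
\item[(i)] $\mathcal F^q=0$ if and only if $H^q_c(F)=0$ for every inessential quasicomponent $F$.
\item[(ii)] Suppose that each class in $\check H^{q-1}(X)$ lies in a finite dimensional $f^*$--invariant subspace. Then $\mathcal F^q=0$. If $q=1$, then $\check H^1(W,\tilde X\cup\infty)$ is the module of functions on $\mathcal E$ induced by locally constant functions on $\Omega$.
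\end{itemize}
\end{theorem}

Part (ii) contains Theorems \ref{A} and \ref{B}. It also applies in all degrees to, for instance, any isolated set of fixed points. The free term cannot be omitted: for the Julia set of $z^2-1$, which is a continuum, the left side of Theorem \ref{B} in degree two is infinite dimensional and the right side has dimension three (Subsection \ref{ss:ex}).

For question (ii) we use rational coefficients. Let $i^*\colon\check H^1(W,\infty)\to\check H^1(\tilde X)$ be the restriction. The part of the first index that is not accounted for by the cohomology of $X$ is
\[
\theta:=\tilde f^*|_{\ker i^*}.
\]
Let $\sigma$ be the map induced by $f$ on the space of components of $X$, and put $p_n=\#\Fix(\sigma^n)$.

Essential quasicomponents are too coarse to describe $\theta$, and we replace them by objects attached to each periodic component $C$. Informally, the component $D$ of the local stable set that contains $C$ cuts its neighbourhood into \emph{sides}. The components of the complement of the local stable set are called \emph{gaps}. When $f^n(C)\subseteq C$, a side is an \emph{$n$--branch} if, arbitrarily close to $D$, it contains gaps that $f^n$ sends into themselves or further away from $D$ (Definition \ref{def:branch}). Let $b_n$ be the total number of $n$--branches, and let $J$ be the set of all branches.

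\begin{theorem}\label{T2}
Let $X$ be any isolated invariant set. If $p_n$ is finite then so is $b_n$, and
\begin{equation}\label{eq:main}
\trace h^1(f^n,X)-\trace h^0(f^n,X)=b_n-p_n+\trace\big((\tilde f^*)^n|_{\im i^*}\big).
\end{equation}
If $p_n$ is finite for every $n$, then $f$ induces a permutation $\varphi$ of $J$ such that $\Fix(\varphi^n)$ is the set of $n$--branches. Consequently, as formal power series,
\[
\frac{\det(I-z\theta)}{\det(I-z\,h^0(f,X))}=\prod_{\text{cycles $c$ of }\varphi}(1-z^{|c|})\ \Big/\prod_{\text{cycles $c$ of }\sigma}(1-z^{|c|}).
\]
\end{theorem}

Suppose that $X$ has finitely many components. Theorem \ref{A} and the exact sequence
\[
0\to\check H^0(W,\infty)\to\check H^0(\tilde X)\to\check H^1(W,\tilde X\cup\infty)\to\ker i^*\to0
\]
show that \eqref{eq:main} also holds with $b_n$ replaced by the number of essential quasicomponents fixed by $\tilde f^n$. Hence $\varphi$ is conjugate to the permutation of Theorem \ref{A}, and for continua \eqref{eq:main} is \cite[Corollary 3]{HRS}.

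In a horseshoe with two symbols $p_n=2^n$. A fixed point of $f^n$ has two $n$--branches if $f^n$ preserves its unstable orientation, and none otherwise. This gives the trace $0$ for Smale's horseshoe and $2^n$ for the G--horseshoe of \cite{HRS}.

A single component may have many branches, but on average it has at most two. Branches are defined with the help of a filtration pair $(N,L)$, although by \eqref{eq:main} their number does not depend on it when $p_n$ is finite. Let $r$ be the first Betti number of $N/L$ and $\rho$ the spectral radius of $\theta$.

\begin{theorem}\label{T3}
Let $X$ be any isolated invariant set. If $p_n=0$ then $\trace\theta^n=0$. If $1\le p_n<\infty$ then $b_n\le2p_n+2r-1$ and
\[
-p_n\le\trace\theta^n\le p_n+2r-1 .
\]
Both bounds for the trace are attained, the upper one for all $r,n\geq1$. If $\rho>1$, then
\[
\limsup_{n\to\infty}\,p_n^{1/n}\ge\rho\qquad\text{and}\qquad h_{\rm top}(\sigma)\ge\log\rho .
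\]
\end{theorem}

When $p_n$ is infinite, \eqref{eq:main} is replaced by the formula of Proposition \ref{prop:trace}, which needs no hypothesis on $X$. We do not obtain a componentwise formula for the traces in higher degrees. Theorem \ref{T3} has no analogue there: the origin is an isolated invariant set of $z\mapsto2z^2/|z|$, and $\trace h^2(f^n,\{0\})=2^n$.

\subsection*{Our approach to the problem}
Theorem \ref{T1} holds because the inessential part of $\Omega$ is built from wandering clopen sets. For Theorems \ref{T2} and \ref{T3} we work with the local stable set instead of $W$. After passing to a covering space, the gaps and the components of a small neighbourhood of the stable set form a tree. Each lift of $f^n$ orients the edges of this tree. The trace of $\theta^n$ is read off from the vertices that do not have exactly one outgoing edge.

Several ingredients have predecessors. Computing a trace through a map of a finite set of exits is the idea of \cite{HCR}. Splitting the index along a clopen partition is due to Szymczak \cite{Sz1}. Our definition of a branch is modelled on the weakly repelling fixed points of dendrite maps \cite{BFMOT}. For maps of finite graphs, Jiang \cite{Ji} proved bounds of the shape of Theorem \ref{T3}, in a stronger form involving Nielsen classes. The entropy estimate follows Manning's argument \cite{Ma}; related bounds for the entropy of $f$ itself, rather than of $\sigma$, are in \cite{Ba,HNRS}.

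\subsection*{Assumptions on the phase space}
Throughout, $f$ is a continuous map defined on an open subset of a locally compact metrizable absolute neighbourhood retract (ANR), for example a topological manifold. It need not be injective.

\subsection*{Structure of the paper}
Section \ref{s:app} gives two applications, and Section \ref{s:back} contains background and examples. Theorem \ref{T1} is proved in Section \ref{s:free}. Section \ref{s:trees} introduces the trees and the branches, and Section \ref{s:first} proves Theorems \ref{T2} and \ref{T3}.

\section{Applications to eigenvalues and the fixed point index}\label{s:app}

Under the hypotheses of the next corollary, \cite[Theorem 7]{HRS} concludes that $X$ has infinitely many components.

\begin{corollary}
Suppose that $h^1(f,X)$ has a nonzero eigenvalue $\lambda$ which is neither a root of unity nor an eigenvalue of $f^*$ on $\check H^1(X;\mathbb C)$. Then $\rho>1$ and $\rho\ge|\lambda|$. Hence $X$ has uncountably many components, $\sigma$ has positive entropy, and $\limsup p_n^{1/n}>1$.
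\end{corollary}

\begin{proof}
Since $\check H^1(\tilde X)=\varinjlim(\check H^1(X),f^*)$, every eigenvalue on $\im i^*$ is an eigenvalue on $\check H^1(X;\mathbb C)$. So $\lambda$ is an eigenvalue of $\theta$. The characteristic polynomial of $\theta$ has integer coefficients by Proposition \ref{prop:trace}, and Kronecker's theorem gives $\rho>1$. Now apply Theorem \ref{T3}, recalling that a map of a countable compact space has zero entropy.
\end{proof}

\begin{corollary}
Let $f$ be a homeomorphism between connected open subsets of $\mathbb R^3$, with $\varepsilon=1$ if it preserves orientation and $\varepsilon=-1$ otherwise. Let $X$ be an isolated invariant set with $\check H^1(X;\mathbb Q)=0$, and let $b_n^\pm$ count the $n$--branches for $f^{\pm1}$. Whenever $p_n<\infty$, the fixed point index is
\[
i(f^n,X)=(p_n-b_n^+)-\varepsilon^n(p_n-b_n^-).
\]
In particular, if $X$ is totally disconnected there is a constant $c$ such that $\#\Fix(f^n|_X)\ge\frac12|i(f^n,X)|-c$ for all $n$.
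\end{corollary}

\begin{proof}
We use two known identities, both discussed in the introduction of \cite{HCR}. They are the formula $i(f^n,X)=\sum_q(-1)^q\trace h^q(f^n,X)$ and Szymczak's duality \cite{Sz2}, which gives $\trace h^{3-q}(f^n,X)=\varepsilon^n\trace h^q(f^{-n},X)$. Applying \eqref{eq:main} to $f$ and $f^{-1}$ proves the first claim. By Theorem \ref{T3}, $|p_n-b_n^\pm|-p_n$ is bounded above independently of $n$, which gives the second.
\end{proof}

\section{Background and examples}\label{s:back}

\subsection{The index map}\label{ss:index}
Let $(N,L)$ be a filtration pair for $X$ in the sense of Franks and Richeson \cite[Section 3]{FR}. The index map of $Y=N/L$, which we again call $f$, is continuous and sends a whole neighbourhood of $*=[L]$ to $*$. By definition $W=\varprojlim(Y,f)$. It does not depend on the pair \cite[Appendix C]{HRS}.

We shall take $Y$ to be a compact ANR. On a smooth manifold $(N,L)$ can be chosen to be a polyhedral pair \cite{FR}. In general, a neighbourhood $M$ of $X$ is a retract of an open subset of the Hilbert cube, and we precompose $f$ with the retraction. This changes neither $X$ nor $W$, because all backward orbits lie in $M$. Small compact neighbourhoods of an isolating block are isolating blocks, and small compact neighbourhoods of the exit set give filtration pairs \cite{FR}. So $(N,L)$ can be chosen to be the product of a polyhedral pair and a Hilbert cube, and then $N/L$ is an ANR.

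Let $B$ be the open set of points of $Y$ that are eventually sent to $*$, and let $S=Y\setminus B$ be the \emph{local stable set}. Then
\[
f^{-1}(S)=S,\qquad X=\bigcap_{k\ge0}f^k(S),\qquad\tilde X=\varprojlim(S,f).
\]
We call the components of $S$ \emph{leaves} and those of $B$ \emph{gaps}. For a gap $\beta$ we write $f\beta$ for the gap containing $f(\beta)$. Every gap is eventually sent to the gap $B_*$ that contains $*$.

If a leaf $D$ satisfies $f^n(D)\subseteq D$, then $\bigcap_kf^{kn}(D)$ is a continuum in $X$. The component of $X$ containing it is the only component $C\subseteq D$ with $f^n(C)\subseteq C$. Therefore $p_n$ is the number of leaves that $f^n$ maps into themselves.

\subsection{Examples}\label{ss:ex}
\emph{Theorem \ref{B} fails for general continua.} Let $X$ be the Julia set of $f(z)=z^2-1$. Take for $N$ the Riemann sphere, and for $L$ three small discs around the three attracting periodic points, with $f(L)$ in the interior of $L$. Then $\Omega$ is the space of full orbits in the Fatou set, except the three periodic ones.

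The orbits that follow a prescribed sequence of Fatou components form an intersection of clopen subsets of $\Omega$. Since $f$ is univalent on nonperiodic components, this set is an open disc whenever the sequence contains such a component. In that case its closure in $W$ misses $\infty$. For each of the three remaining sequences, B\"ottcher coordinates identify the set with the product of a dyadic solenoid and a line. All these sets are connected, so they are the quasicomponents, and the last three are the essential ones.

Thus $\bigoplus_{F\in\mathcal E}\check H^2(\overline F;\mathbb Q)=\mathbb Q^3$. On the other hand $\mathcal F^2\ne0$ by Theorem \ref{T1}(i), so $\check H^2(W,\tilde X;\mathbb Q)$ is infinite dimensional.

\emph{The bounds of Theorem \ref{T3} are attained.} Let $Y$ consist of $r$ loops $e_1,\dots,e_r$ at a vertex $v$ and an arc $a=[0,1]$ from $v$ to $*$. Put $f(x)=\min(2x,1)$ on $a$. Map $e_j$ onto the edge path $e_j\,a\,\bar a\,e_j$, linearly on each of its four quarters. Then $X$ is a Cantor set, so $\theta$ is the whole first index and $\trace\theta^n=r2^n$. The fixed points of $f^n$ in $X$ are $v$ and $2^n-2$ further points in each loop. Hence $\trace\theta^n=p_n+2r-1$.

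For the lower bound, take a circle map of degree $-2$ that collapses two disjoint arcs to a fixed point $*$ interior to one of them. Let it map each of the two complementary arcs linearly once around the circle. For odd $n$ we get $\trace\theta^n=-2^n=-p_n$.

\section{The cohomology of $(W,\tilde X\cup\infty)$}\label{s:free}

Call a clopen subset of $\Omega$ \emph{one--sided} if its closure in $W$ misses $\infty$ or misses $\tilde X$. For a set $Z$ write $[Z]=\bigcup_{n\in\mathbb Z}\tilde f^nZ$.

\begin{lemma}\label{lem:wander}
The set $G=\Omega\setminus E$ is the union of the one--sided clopen sets. Each such set $Z$ contains a clopen set $Z'$ that meets every orbit in $[Z]$ exactly once.
\end{lemma}

\begin{proof}
A quasicomponent that meets a one--sided clopen set is contained in it, so it is inessential. Conversely, let $F$ be a quasicomponent with $\infty\notin\overline F$. Choose an open neighbourhood $Q$ of $\infty$ whose closure misses $\overline F\cup\tilde X$. Its frontier is a compact subset of $\Omega\setminus F$, so it is disjoint from some clopen set $Z_0\supseteq F$. Then $Z_0\setminus Q$ is a one--sided clopen set containing $F$.

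If $\infty\notin\overline Z$, the sets $\tilde f^{-n}Z$ tend to $\tilde X$ as $n\to+\infty$, so they form a locally finite family in $\Omega$. Hence $Z'=Z\setminus\bigcup_{n\ge1}\tilde f^{-n}Z$ is clopen. It consists of the last visits of orbits to $Z$. For both claims, the other case follows by exchanging $\infty$ with $\tilde X$ and $\tilde f$ with $\tilde f^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $G'$ be any union of clopen subsets of $\Omega$. Then $H_c^*(G')$ is the direct limit of the groups $H_c^*(Z)$ over the clopen sets $Z\subseteq G'$, and each of these is a direct summand of $H^*_c(\Omega)$. Therefore $H_c^*(G')\to H_c^*(\Omega)$ is injective in all degrees. For $G'=G$ this gives the exact sequence, with $\mathcal F^q=H^q_c(G)$.

Cover $G$ by one--sided clopen sets $Z_1,Z_2,\dots$, and put $G_0=\emptyset$ and $G_j=[Z_1]\cup\dots\cup[Z_j]$. By the injectivity just proved, the sequences
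\[
0\to H^q_c(G_{j-1})\to H_c^q(G_j)\to H^q_c(G_j\setminus G_{j-1})\to0
\]
are exact. By Lemma \ref{lem:wander}, $G_j\setminus G_{j-1}$ is the topological sum of the translates of $Z_j'\setminus G_{j-1}$. So the last term is $\Lambda\otimes_{\mathbb K}H^q_c(Z'_j\setminus G_{j-1})$, which is free. The sequences split, and $\mathcal F^q=\bigcup_jH^q_c(G_j)$ is the direct sum of these free modules.

(i) By continuity, $H^q_c(F)$ is the direct limit of the groups $H^q_c(Z)$ over the clopen sets $Z\supseteq F$. If $\mathcal F^q=0$, these groups vanish for $Z\subseteq G$, so $H^q_c(F)=0$ for inessential $F$. Conversely, assume the latter and let $u\in\mathcal F^q$. Every point of $G$ has a clopen neighbourhood in $G$ on which $u$ vanishes. Cover a compact support of $u$ by finitely many such sets and make them disjoint. This shows that $u=0$.

(ii) The hypothesis makes $\check H^{q-1}(\tilde X)=\varinjlim\check H^{q-1}(X)$ a torsion module, and $\check H^q(W,\infty)$ is finite dimensional. The exact sequence of the triple $(W,\tilde X\cup\infty,\infty)$ shows that $H^q_c(\Omega)$ is torsion. So its free submodule $\mathcal F^q$ is zero.

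For $q=1$ consider the Mayer--Vietoris sequence
\[
\check H^0(\Omega)\xrightarrow{\ \Delta\ }\check H^1(W,\tilde X\cup\infty)\longrightarrow\check H^1(W\setminus\infty,\tilde X)\oplus\check H^1(W\setminus\tilde X,\infty).
\]
We quote two facts that are proved for arbitrary $X$ in \cite[Subsections 6.1 and 6.2]{HRS}. The two groups on the right have no nonzero finite dimensional invariant subspace, and $\ker\Delta$ consists of the locally constant functions that vanish on $E$. As the middle group is torsion, the first fact shows that $\Delta$ is onto. The second identifies its image.
\end{proof}

\section{Trees and branches}\label{s:trees}

The ANR $Y$ has finitely many components, and backward orbits visit only the periodic ones. A periodic component not containing $*$ is a leaf. Such leaves contribute nothing to $\ker i^*$, and we declare that they have no branches. The number of them preserved by $f^n$ is $\trace h^0(f^n,X)$.

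It is therefore enough to prove Theorems \ref{T2} and \ref{T3} for the component of $*$. \emph{From now on $Y$ is connected}, so that $h^0(f,X)=0$ and \eqref{eq:main} reads $\trace\theta^n=b_n-p_n$. We also assume $S\neq\emptyset$, since otherwise everything vanishes.

\subsection{A covering space}
Consider the open sets $O$ with $S\subseteq O\subseteq Y\setminus\{*\}$ all of whose components meet $S$. They form a neighbourhood basis of $S$, and each has finitely many components. Let $\Gamma_O$ be the graph whose vertices are the gaps and the components of $O$, and whose edges are the components of $O\cap B$. By van Kampen's theorem,
\[
\pi_1(\Gamma_O)=\pi_1(Y,*)/H_O ,
\]
where $H_O$ is the normal subgroup generated by the loops that are freely homotopic into $O$ or into $B$. This quotient is free of rank at most $r$.

Fix $O_0$ for which the rank is maximal, and call $O$ \emph{admissible} if $O\subseteq O_0$. A surjection between free groups of the same finite rank is an isomorphism, so $H_O$ is the same group $H$ for all admissible $O$. Taking $O\subseteq O_0\cap f^{-1}(O_0)$ shows that $f_*H\subseteq H$. Thus $f$ induces an endomorphism $\Phi$ of the free group $\Pi=\pi_1(Y,*)/H$.

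A gap is \emph{inner} for $O$ if it is contained in $O$, and it is then a vertex of valence one. By compactness of $Y\setminus O$, only finitely many gaps are not inner. As its rank is finite, $\Gamma_O$ is a finite graph with pendant edges leading to the inner gaps.

Let $\hat Y\to Y$ be the regular covering with deck group $\Pi$, and let $\hat S$ be the preimage of $S$. The map $f^n$ lifts, and its lifts differ by composition on the left with elements of $\Pi$. Gaps, leaves and components of an admissible $O$ lift homeomorphically. We keep the names \emph{gap} and \emph{leaf} for the lifts of the first two, and call the lifts of the third \emph{blocks}.

The blocks and gaps of $\hat Y$ are the vertices of the universal covering $T_O$ of $\Gamma_O$. This is a tree, in which a block and a gap are adjacent if and only if they intersect. For a block $P$ and any gap $\beta$, let $\pi_P(\beta)$ be the neighbour of $P$ on the geodesic from $P$ to $\beta$.

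We shall often \emph{refine} $O$ in the following way. Given finitely many blocks $P$, split each compact set $P\cap\hat S$ into finitely many clopen pieces, and prescribe a neighbourhood of each piece. Then there is an admissible $O'\subseteq O$ such that each of its blocks inside one of these $P$ meets a single piece and lies in the prescribed neighbourhood. Components and quasicomponents of $S$ agree, so in particular the blocks containing a leaf form a neighbourhood basis of it.

\begin{lemma}\label{lem:tree}
Let $P$ be a block of an admissible set $O$.
\begin{itemize}
\item[(a)] If a connected set misses $P\cap\hat S$, then all the vertices other than $P$ that it meets lie in one component of $T_O\setminus P$.
\item[(b)] Let $O'\subseteq O$ be admissible. The blocks of $O'$ inside $P$ and the gaps meeting $P$ span a subtree $T_P$ of $T_{O'}$. A geodesic of $T_O$ becomes a geodesic of $T_{O'}$ when its passage through each block $P$ is replaced by the corresponding geodesic of $T_P$.
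\end{itemize}
\end{lemma}

\begin{proof}
(a) The vertices other than $P$ are open sets that cover $\hat Y\setminus(P\cap\hat S)$. Those in different components of $T_O\setminus P$ are disjoint.

(b) The vertices of $T_P$ are open sets that cover the connected set $P$ and all meet it, so $T_P$ is connected. Subtrees coming from different blocks have no common edge. Hence the path described never backtracks, and it is a geodesic.
\end{proof}

\subsection{Branches}
Let $D$ be a leaf of $\hat Y$. Its \emph{sides} are the components of $\hat Y\setminus D$. For gaps $\gamma,\beta$ write $\gamma\preceq_D\beta$ if $\gamma=\beta$ or $\gamma$ separates $D$ from $\beta$. The latter means that $\hat Y\setminus\gamma$ is the disjoint union of two closed sets $Y_1\supseteq D$ and $Y_2\supseteq\beta$.

\begin{definition}\label{def:branch}
Suppose that $f^n$ maps the projection of $D$ into itself, and let $g$ be the unique lift of $f^n$ with $g(D)\subseteq D$. A gap $\beta$ is \emph{expelled} by $g$ if $\beta\preceq_Dg\beta$. A side $A$ of $D$ is an \emph{$n$--branch} if every neighbourhood of $D$ meets a gap that is contained in $A$ and expelled by $g$. In $b_n$ and $J$, the pairs $(D,A)$ are counted modulo $\Pi$.
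\end{definition}

\begin{lemma}\label{lem:order}
\begin{itemize}
\item[(a)] $\gamma\preceq_D\beta$ if and only if, for some admissible $O$, the geodesic of $T_O$ from the block containing $D$ to $\beta$ contains $\gamma$. The same then holds for all smaller $O$. Thus $\preceq_D$ is a partial order, and the gaps below a given one are totally ordered.
\item[(b)] If $\gamma\preceq_D\beta$, then $\gamma$ and $\beta$ lie in the same side of $D$, and $\gamma$ meets every block that contains $D$ and meets $\beta$.
\item[(c)] Let $h$ be a lift of $f^j$ and $D'$ the leaf containing $h(D)$. If $\gamma'\preceq_{D'}h\beta$, then $\gamma'=h\gamma$ for some $\gamma\preceq_D\beta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\gamma\ne\beta$. The components of $T_O\setminus\gamma$ determine disjoint open sets that cover $\hat Y\setminus\gamma$, which proves sufficiency.

Conversely, let $Y_1,Y_2$ be as above. Refine the finitely many blocks of $O_0$ adjacent to $\gamma$ so that no new block meets both $Y_1$ and $Y_2$. Then each vertex other than $\gamma$ meets exactly one of these sets, and two such vertices that are adjacent meet the same one. So the geodesic passes through $\gamma$. The claim about smaller $O$ follows from Lemma \ref{lem:tree}(b).

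(b) The vertices of the geodesic from $\gamma$ to $\beta$ have a connected union that misses $D$. If a block $P\supseteq D$ met $\beta$ but not $\gamma$, then $P\cup\beta$ would be a connected subset of $\hat Y\setminus\gamma$, which is impossible.

(c) Choose $O$ as in (a) for $\gamma'\preceq_{D'}h\beta$, and take an admissible $O'\subseteq f^{-j}(O)$. Then $h$ induces a simplicial map $T_{O'}\to T_O$ that sends blocks to blocks and gaps to gaps. The image of a geodesic contains the geodesic between the images of its ends.
\end{proof}

\subsection{Orienting the tree}
Fix a lift $g$ of $f^n$, and call a leaf \emph{invariant} if $g$ maps it into itself. Orient the edge between a block $P$ and a gap $\beta$ from $P$ to $\beta$ if $\pi_P(g\beta)=\beta$, and from $\beta$ to $P$ otherwise.

A gap with $g\beta\neq\beta$ has exactly one outgoing edge, the first edge of the geodesic to $g\beta$. A gap with $g\beta=\beta$ has none, and it lies over $B_*$. In particular, the edge at an inner gap points away from the gap. So the set
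\[
\Out(P)=\{\beta\text{ adjacent to }P:\ \pi_P(g\beta)=\beta\}
\]
is finite. We write $o(P)$ or $o_g(P)$ for its cardinality.

Let $O'\subseteq O$. By Lemma \ref{lem:tree}(b), a gap of $T_P$ has no outgoing edge within $T_P$ if it belongs to $\Out(P)$, and has exactly one otherwise. Call a block $R$ \emph{displaced} if $g(R)$ misses $R\cap\hat S$.

\begin{lemma}\label{lem:add}
\begin{itemize}
\item[(a)] $o(P)-1=\sum_R(o(R)-1)$, where $R$ runs over the blocks of $O'$ inside $P$.
\item[(b)] If $P$ contains no invariant leaf, then $O'$ can be chosen so that all these $R$ are displaced, and $o(P)=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Delete from $T_P$ the gaps that are inner for $O'$. What remains is a finite tree, so it has one more vertex than it has edges. Counting edges by their initial vertices gives $1=o(P)+\sum_R(1-o(R))$.

(b) Each leaf in $P$ is disjoint from its image. So it has a clopen neighbourhood in $P\cap\hat S$ that is disjoint from its own image. Refine $O$ according to a finite partition subordinate to these neighbourhoods. Since $g^{-1}(\hat S)=\hat S$, the resulting blocks $R\subseteq P$ are displaced.

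For such an $R$, the connected set $g(R)$ meets $g\beta$ for every neighbour $\beta$ of $R$. By Lemma \ref{lem:tree}(a), $\pi_R(g\beta)$ does not depend on $\beta$. Hence $o(R)=1$, and (a) gives $o(P)=1$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $D$ be the only invariant leaf in a block $P$. Each element of $\Out(P)$ lies in an $n$--branch at $D$, and each $n$--branch $A$ at $D$ contains exactly one element $\beta_A$ of $\Out(P)$.

Moreover, let $\gamma\subseteq A$ be an expelled gap that meets $P$. Then $\gamma\preceq_D\beta_A$, and $\gamma\cup\beta_A$ lies in a connected set disjoint from $g^{-1}(D)$.
\end{proposition}

\begin{proof}
For $O'\subseteq O$, let $P'$ be the block of $O'$ that contains $D$. By Lemma \ref{lem:add}, $o(P')=o(P)$, and every vertex of $T_P$ outside $\{P'\}\cup\Out(P)$ has exactly one outgoing edge, which lies in $T_P$. A directed path never backtracks and never enters an inner gap. So a directed path in $T_P$ that starts by moving away from $P'$ keeps doing so, and can be continued until it ends in $\Out(P)$.

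Apply this to the $o(P)$ edges leaving $P'$. The resulting paths lie in different components of $T_{O'}\setminus P'$, so they end at different elements of $\Out(P)$ and exhaust that set.

Two elements of $\Out(P)$ cannot lie in the same side of $D$. A path joining them in that side would miss $P'$ for small $O'$, contradicting Lemma \ref{lem:tree}(a). The side containing $\beta\in\Out(P)$ also contains the first gap of the directed path from $P'$ to $\beta$. That gap belongs to $\Out(P')$, so it meets $P'$ and is expelled. As $P'$ is arbitrarily small, the side is an $n$--branch.

Now let $\gamma$ be any expelled gap that meets $P$. If $\gamma\in\Out(P)$ there is nothing to prove. Otherwise $g\gamma\ne\gamma$, and by Lemma \ref{lem:order}(a) the edge leaving $\gamma$ points away from $P'$ for all small $O'$. The directed path from $\gamma$ then ends at some $\beta\in\Out(P)$ with $\gamma\preceq_D\beta$. In particular $\beta$ lies in the same side as $\gamma$, so every $n$--branch contains an element of $\Out(P)$.

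The blocks on this path contain no invariant leaf. By Lemmas \ref{lem:tree}(b) and \ref{lem:add}(b), after shrinking $O'$ we may assume that they are all displaced. Let $R$ be one of them and $\beta^+$ the next vertex on the path. The connected set $g(R)$ misses $R\cap\hat S$ and meets $g\beta^+$, and $\pi_R(g\beta^+)=\beta^+$. Since $P'$ lies in a different component of $T_{O'}\setminus R$ from $\beta^+$, Lemma \ref{lem:tree}(a) gives $g(R)\cap D=\emptyset$. Gaps also miss $g^{-1}(D)$. So the union of the vertices of the path is the required connected set.
\end{proof}

\section{The first Conley index}\label{s:first}

\subsection{The trace formula}

\begin{proposition}\label{prop:trace}
The map $\theta$ is conjugate to the restriction of $\Phi^*$ to its eventual image in $\Hom(\Pi,\mathbb Q)$. For every admissible $O$ and every $n\geq1$,
\[
\trace\theta^n=\sum_P\sum_g\big(o_g(P)-1\big),
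\]
where $P$ runs over one block above each component of $O$, and $g$ runs over the lifts of $f^n$. Only finitely many terms are nonzero.
\end{proposition}

\begin{proof}
By continuity of \v Cech cohomology and exactness of direct limits,
\[
\ker i^*=\varinjlim(K,f^*),\qquad K=\ker\big(H^1(Y)\to\check H^1(S)\big).
\]
The space $K$ consists of the classes that vanish on some neighbourhood of $S$. Its subspace of classes that also vanish on $B$ is $\Hom(\Pi,\mathbb Q)$. The image of $H_1(B)$ in $H_1(Y)$ is spanned by finitely many loops, and some iterate $f^m$ sends all of them to $*$. Hence $(f^*)^mK\subseteq\Hom(\Pi,\mathbb Q)$, which proves the first claim.

Choose a finite set $\mathcal B$ of gaps of $Y$ that is forward invariant and contains all the gaps that are not inner. Let $\Gamma$ be the finite graph obtained from $\Gamma_O$ by deleting the other gaps. Let $\hat V$ be the space of formal rational combinations, with coefficient sum zero, of gaps of $\hat Y$ lying over $\mathcal B$. Let $\hat V_P$ be its subspace supported on the neighbours of a block $P$. Telescoping along geodesics gives
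\begin{equation}\label{eq:tele}
\beta'-\beta=\sum_P\big(\pi_P(\beta')-\pi_P(\beta)\big),
\end{equation}
where only the blocks between $\beta$ and $\beta'$ contribute. So $\hat V=\bigoplus_P\hat V_P$, with projections $(\pi_P)_*$.

The group $\Pi$ permutes the blocks freely. The space $V$ of $\Pi$--coinvariants of $\hat V$ is therefore the sum of the $\hat V_P$ over one block above each component of $O$, and it equals $H_1(\Gamma,\mathcal B;\mathbb Q)$. All lifts of $f$ induce the same endomorphism $f_*$ of $V$. The homology sequence of $(\Gamma,\mathcal B)$ reads
\[
0\to\Pi^{\rm ab}\otimes\mathbb Q\to V\to\tilde H_0(\mathcal B;\mathbb Q)\to0 ,
\]
where $a\in\Pi$ goes to the class of $a\beta-\beta$. The map $f_*$ induces $\Phi_*$ on the left. It induces a nilpotent map on the right, because every gap is eventually sent to $B_*$. Thus $\trace\theta^n=\trace f_*^n$.

Fix a lift $g_0$ of $f^n$. The diagonal entry of $f_*^n$ corresponding to $\hat V_P$ is
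\[
\sum_{a\in\Pi}a^{-1}(\pi_{aP})_*(g_0)_*=\sum_{a\in\Pi}(\pi_P\circ a^{-1}g_0)_* ,
\]
and almost all the summands are zero. The summand for the lift $g=a^{-1}g_0$ is induced by the self--map $\beta\mapsto\pi_P(g\beta)$ of a finite set, which has $o_g(P)$ fixed points. Its trace on the vectors with coefficient sum zero is $o_g(P)-1$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Choose $O$ so that the $p_n$ leaves of $Y$ preserved by $f^n$ lie in different components. If a block $P$ lies over one of these components, then exactly one lift $g$ has an invariant leaf in $P$. By Proposition \ref{prop:local}, $o_g(P)$ is the number of $n$--branches at that leaf. All the other terms in Proposition \ref{prop:trace} vanish by Lemma \ref{lem:add}(b). Hence $\trace\theta^n=b_n-p_n$.
\end{proof}

\subsection{The permutation of the branches}
Assume that $p_n$ is finite for all $n$, so that Proposition \ref{prop:local} applies to every periodic leaf and every iterate that preserves it. We complete the proof of Theorem \ref{T2}. Let $A$ be an $n$--branch at $D$, and let $g$ be the lift of $f^n$ that preserves $D$.

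\emph{Step 1: $A$ is a $kn$--branch for every $k\geq 1$.} Let $\beta_0\subseteq A$ be expelled by $g$. Lemma \ref{lem:order}(c) gives gaps $\beta_k\preceq_D\dots\preceq_D\beta_1\preceq_D\beta_0$ with $g\beta_{j+1}=\beta_j$. The gap $\beta_k$ is expelled by both $g$ and $g^k$. By Lemma \ref{lem:order}(b), it lies in $A$ and meets every block around $D$ that $\beta_0$ meets.

\emph{Step 2: the image of $A$.} Let $h$ be a lift of $f$ and $D_1$ the leaf containing $h(D)$. Then $h^{-1}(D_1)\subseteq g^{-1}(D)$. By the last assertion of Proposition \ref{prop:local}, $h$ sends all expelled gaps of $A$ that come close enough to $D$ into a single side of $D_1$. Call this side $hA$. By Step 1 it does not depend on $n$, and modulo $\Pi$ it does not depend on the lifts chosen. We define $\varphi(A)=hA$.

\emph{Step 3: $\varphi(A)$ is an $n$--branch and $\varphi^n(A)=A$.} Write $g=h_n\cdots h_1$ with lifts $h_j$ of $f$. Let $D_j$ be the leaf containing $h_j\cdots h_1(D)$, so that $D_0=D_n=D$. Take an expelled gap $\gamma\subseteq A$ and put $\gamma_n=\gamma$. Applying Lemma \ref{lem:order}(c) $n$ times, we find gaps $\gamma_{n-1},\dots,\gamma_0$ with
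\[
h_{j+1}\gamma_j=\gamma_{j+1},\qquad\gamma_j\preceq_{D_j}h_j\cdots h_1\gamma .
\]
The lift $g_j=h_j\cdots h_1h_n\cdots h_{j+1}$ of $f^n$ preserves $D_j$ and sends $\gamma_j$ to $h_j\cdots h_1\gamma$. So it expels $\gamma_j$. By continuity and Lemma \ref{lem:order}(b), $\gamma_j$ meets any prescribed neighbourhood of $D_j$ once $\gamma$ comes close enough to $D$.

Now $\gamma_0$ lies in $A_0=A$. By induction on $j$, for all such $\gamma$ the gap $\gamma_j$ lies in $A_j:=h_jA_{j-1}$, and therefore $A_j$ is an $n$--branch. Since $\gamma_n\subseteq A$, we have $A_n=A$. In particular $\varphi$ is a permutation of $J$.

\emph{Step 4: if $\varphi^m(A)=A$, then $A$ is an $m$--branch.} By Step 1 we may assume that $m$ divides $n$. Choose the $h_j$ periodic in $j$ with period $m$, and such that $g'=h_m\cdots h_1$ preserves $D$. No nontrivial deck transformation preserves $D$, so $A_m=A$.

The gaps $\gamma_0,\gamma_m,\gamma_{2m},\dots,\gamma_n$ then lie in $A$, come close to $D$, and are expelled by $g$. By Proposition \ref{prop:local} they are all below $\beta_A$, so they are totally ordered. Since $\gamma_0\preceq_D\gamma_n$, the sequence is not strictly decreasing. Hence $\gamma_{jm}\preceq_D\gamma_{(j+1)m}=g'\gamma_{jm}$ for some $j$, and $A$ is an $m$--branch.

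Thus $b_n=\#\Fix(\varphi^n)$. The product formula follows from \eqref{eq:main} and the identity $\det(I-z\theta)=\exp(-\sum_n\trace(\theta^n)z^n/n)$. \qed

\subsection{Proof of Theorem \ref{T3}}
The case $p_n=0$ and the lower bound follow from $\trace\theta^n=b_n-p_n$. Sharpness was shown in Subsection \ref{ss:ex}.

\emph{The upper bound.} Let $p=p_n\ge1$ be finite. Choose $O$ so that the leaves preserved by $f^n$ lie in different components $P_1,\dots,P_p$. Let $\Gamma'$ be the smallest connected subgraph of $\Gamma_O$ that contains all cycles and the vertices $B_*,P_1,\dots,P_p$. It is finite, and only these marked vertices can have valence one in it. The rest of $\Gamma_O$ consists of trees of finite diameter, each attached to $\Gamma'$ by one edge.

Take a block $P$ over $P_j$ and the lift $g$ that has an invariant leaf in $P$. A vertex of $T_O$ that does not lie over $\Gamma'$ is either a gap not fixed by $g$ or a block with no invariant leaf. In both cases it has exactly one outgoing edge. If an edge leaving $P$ did not lie over $\Gamma'$, following the orientation would produce an infinite path without backtracking in a tree of finite diameter, which is impossible. Hence $o_g(P)\le\deg_{\Gamma'}P_j$.

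In the identity $\sum_v(\deg_{\Gamma'}v-2)=2\operatorname{rank}\Pi-2$, the unmarked vertices contribute nonnegative terms and $B_*$ contributes at least $-1$. Therefore
\[
b_n-2p\le\sum_{j=1}^p(\deg_{\Gamma'}P_j-2)\le2r-1 ,
\]
and $\trace\theta^n=b_n-p\le p+2r-1$.

\emph{Growth.} We now have $p_n\ge|\trace\theta^n|-2r$ for all $n$. Since $\limsup|\trace\theta^n|^{1/n}=\rho$, the claim follows when $\rho>1$.

\emph{Entropy.} Take an admissible $O\subseteq f^{-1}(O_0)$ and a lift $g$ of $f$. Let $I_n$ be the number of itineraries of length $n+1$ of points of $S$ through the components of $O$. The map $g$ sends each block of $O$ into a block of $O_0$, which contains at most one lift of each component of $O$. So for $x\in P\cap\hat S$, the block containing $g^n(x)$ is determined by $P$ and the itinerary of the projection of $x$.

Let $\beta,\beta'$ be neighbours of $P$. By Lemma \ref{lem:tree}(a), every block between $g^n\beta$ and $g^n\beta'$ meets $g^n(P\cap\hat S)$. So there are at most $I_n$ such blocks. By \eqref{eq:tele}, the norm of $f_*^n$ on $V$ is at most a constant times $I_n$. Thus $\log\rho$ is at most the entropy of the one--sided subshift $\Sigma$ formed by the itineraries of points of $S$.

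The entropy of $\Sigma$ equals that of the intersection of its forward images under the shift. By compactness, this intersection consists of the itineraries of points of $\bigcap_kf^k(S)=X$. Itineraries are constant on the components of $X$, so this subshift is a factor of $\sigma$. Hence $h_{\rm top}(\sigma)\ge\log\rho$. \qed

\end{document}
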